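\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}

\title{The spherical maximal operator between fractal measures:\\ inversion, slicing and the range of exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\mu,\nu$ be compactly supported measures on $\R^d$ with growth exponents $s_\mu,s_\nu$. For $d\ge4$ we enlarge the known range of $p$ for which the single scale spherical maximal operator maps $L^p(\mu)$ to $L^p(\nu)$. When $s_\mu\le d-1$ and $s_\nu$ are integers we determine the range completely, endpoints included. For real exponents with $s_\mu\le d-1$ and $s_\mu+s_\nu\ge d+2$, our range is optimal up to endpoints unless a fractional part is small, in an explicit sense. The proof uses inversion and slicing in place of local smoothing. A construction with rational points shows that, for $s_\mu<d/2$, there is in general no bound at all when $s_\mu+s_\nu<d+2-2s_\mu/d$.
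\end{abstract}

\section{Introduction}

Let $\sigma_t$ be the normalized surface measure on the sphere of radius $t$ about the origin of $\R^d$. By theorems of Stein \cite{St} and Bourgain \cite{Bo}, the operator $f\mapsto\sup_{t>0}|\sigma_t*f|$ is bounded on $L^p(\R^d)$ exactly when $p>\frac d{d-1}$. Iosevich, Krause, Sawyer, Taylor and Uriarte-Tuero \cite{IKSTU} replaced Lebesgue measure, on both sides of this inequality, by compactly supported Borel measures with
\begin{equation}\label{growth}
\mu(B(x,r))\le Cr^{s_\mu},\qquad \nu(B(x,r))\le Cr^{s_\nu},\qquad 0<s_\mu,s_\nu\le d,
\end{equation}
and studied the operator
$$\A f(x)=\sup_{1\le t\le2}|\sigma_t*(f\mu)(x)|.$$
For fixed $x$, the distribution $t\mapsto\sigma_t*(f\mu)(x)$ is $c_dt^{1-d}$ times the image of $f\mu$ under $y\mapsto|x-y|$. We take $\A f(x)$ to be its norm in $L^\infty(1,2)$, possibly infinite. Thus $\A$ controls the densities of pinned distance measures. In particular, if $f\ge0$ and $[t-\delta,t+\delta]\subset(1,2)$, then
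\begin{equation}\label{shell}
\A f(x)\gtrsim\delta^{-1}\int_{||x-y|-t|\le\delta}f\,d\mu(y).
\end{equation}

Part i) of the main theorem of \cite{IKSTU} states that if $s_\mu+s_\nu>d+2$, then $\A:L^p(\mu)\to L^p(\nu)$ for
$$\frac{d+s_\mu-s_\nu}{s_\mu-1}<p<p_U,$$
where $p_U$ is computed from the local smoothing estimates available at the time. Two later developments improve this range.

The first is sharp local smoothing \cite{BD,GWZ}, a proof of which has now been announced in every dimension (see \cite{Wa}). Its consequences for pinned distances are developed in \cite{BFOP}. If $s_\mu\le d-1$, the full conjecture, interpolated with the trivial $L^\infty$ bound, reaches at best $p<s_\mu+s_\nu-d-1+\frac{2s_\mu}{d-1}$.

The second is the theory of $L^2$ estimates for waves against fractal measures \cite{CHL,Ha,DHL}, applied to spherical means in \cite{OO,HKL}. Interpolation here reaches $p<s_\mu+s_\nu-d+g$, where $g\in[0,1]$ measures the gain over the elementary $L^2$ estimate. One has $g=1$ for $s_\nu\le\frac{d-1}2$, but $g=0$ for $s_\nu=d$.

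As a test case, take $s_\mu=3$, $s_\nu=d$ and $d\ge7$. Then $p_U=2+\frac4{4d-13}$, local smoothing reaches $2+\frac6{d-1}$, and $L^2$ methods reach $3$. We shall see that the correct range is $\frac32<p<4$. More generally, with $p'=\frac p{p-1}$, we have the following classification.

\begin{theorem}\label{integer}
Let $d\ge3$ and $1\le p\le\infty$, and let $s_\mu\le d-1$ and $s_\nu\le d$ be positive integers. Then $\A:L^p(\mu)\to L^p(\nu)$ for all $\mu,\nu$ satisfying \eqref{growth} if and only if $s_\mu\ge3$,
$$p<s_\mu+s_\nu-d+1\quad\text{and}\quad p'<\min\Big\{s_\mu+s_\nu-d+1,\ s_\mu-\frac{d-s_\nu}2\Big\}.$$
\end{theorem}

Real exponents are treated in Theorem \ref{main}. The statement one would most like is that the necessary conditions given by subspheres and Knapp boxes are always sufficient, up to endpoints. For $s_\mu+s_\nu\ge d+2$ we prove this in the cases listed in Corollary \ref{sharp}, and we fall short when a fractional part is small. Below $d+2$ the statement is false in general, by Theorem \ref{lattice}. We prove nothing new in the plane.

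The idea of the proof is simple. Spheres in $\R^d$ are hyperplanes in $\R^{d+1}$, and this accounts for the elementary $L^2$ bound. But the spheres through a fixed point $y_0$ become hyperplanes in $\R^d$ after inversion at $y_0$, and inversion does not change the dimension of $\mu$. Choosing $y_0$ at random from $\mu$ therefore saves one dimension, at the price of one factor in an $L^p$ norm. Inversion is a standard device in discrete incidence geometry, and averaging over a point of the measure is familiar from radial projections \cite{DOV}. We separate high and low frequencies in the manner of \cite{GSW}.

The paper has three further sections.
\begin{itemize}
\item Section \ref{flatsec} contains the estimate for hyperplanes on which everything rests.
\item Section \ref{mainsec} contains the main theorem, the counterexamples, and the proof of Theorem \ref{integer}.
\item Section \ref{appsec} gives bounds for blowup sets, which are attained in integer dimensions.
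\end{itemize}

We write $|m|$ for the mass of a measure $m$, and $a=s_\mu$, $b=s_\nu$ in the proofs. For $s>0$ with fractional part $\{s\}$, and $\tau\in\R$, put
$$s^{[\tau]}=\min\big\{\lceil s\rceil,\ \lfloor s\rfloor+\max(1,\tau)\{s\}\big\}.$$
Thus the fractional part is magnified by $\tau$, but not past the next integer. In particular $s\le s^{[\tau]}\le\lceil s\rceil$.

\section{Hyperplane averages of fractal measures}\label{flatsec}

For a measure $m$ on $\R^n$ and a hyperplane $H=(\omega,c)\in S^{n-1}\times\R$, let
$$R_\Delta m(H)=\Delta^{-1}m\{y:|y\cdot\omega-c|\le\Delta\}.$$

\begin{theorem}\label{flat}
Let $1<s\le n$, $q\ge2$ and $C_0\ge1$. Suppose that $m$ is supported in $B(0,C_0)\subset\R^n$ and that $m(B(y,\rho))\le C_0\rho^s$ for all $y,\rho$. There is $C=C(n,s,q,C_0)$ with the following property. For $0<\Delta\le1$ and $K\ge100C_0$, put
$$E=(R_{C_0\Delta}m-CR_{K\Delta}m)_+.$$
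If $w$ is a measure on $S^{n-1}\times\R$ giving mass at most $W\Delta^n$ to every ball of radius $\Delta$, then
$$\int E^q\,dw\le CK^n\log^C(2/\Delta)\,W\Delta^{s^{[q-1]}+1-q}\,|m|.$$
\end{theorem}

\begin{remark}
For $n-1<s<n$, estimates of this kind are due to D\k{a}browski, Orponen and Villa \cite{DOV}, and the Radon transform bound below is theirs in substance. We combine it with Marstrand--Mattila slicing, which was used for circular averages in \cite{PW}. Projections onto lines are under active study \cite{Li,Yi}, and we claim no priority for Theorem \ref{flat}.
\end{remark}

\subsection{Proof of Theorem \ref{flat}}

Let $k=\lceil s\rceil-1$ and $\theta=s-k\in(0,1]$, so that $s^{[q-1]}=k+\min\{\theta(q-1),1\}$. Let $L$ be a large multiple of $\log(2/\Delta)$. Moving $H$ by at most $\Delta$ changes $y\cdot\omega-c$ by at most $2C_0\Delta$ on the support of $m$. By averaging over $\Delta$-balls and Jensen's inequality, it suffices to find $C'$ such that
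\begin{equation}\label{leb}
\iint(R_{3C_0\Delta}m-C'R_{K\Delta/2}m)_+^q\,d\omega\,dc\lesssim K^nL^C\Delta^{s^{[q-1]}+1-q}|m|.
\end{equation}

\subsubsection{Choice of slices}

Choose orthonormal coordinates $y=(u,v)\in\R^k\times\R^{n-k}$ at random. Call $y$ good if
$$m\{y':|y'-y|\le\rho,\ |u'-u|\le2\Delta\}\le L\Delta^k\rho^\theta\quad\text{for all }\rho=2^j\Delta\le8C_0,\ j\ge0.$$
The probability that $|u'-u|\le2\Delta$ is $O((\Delta/|y-y'|)^k)$. Summing over dyadic shells, we see that the left side has expectation $O(\Delta^k\rho^\theta)$. Each $y$ is therefore good with probability at least $\frac12$. If $\tilde m$ is the restriction of $m$ to the good points, then $\tilde m\le m\le2\,\mathbb E\tilde m$. By convexity it is enough to prove \eqref{leb} for each $\tilde m$.

Define measures on $\R^{n-k}$ by $m_u(V)=\Delta^{-k}\tilde m(B(u,\Delta)\times V)$. Then $\int|m_u|\,du\lesssim|m|$, and $m_u(B(v,\rho))\lesssim L\rho^\theta$ for $\rho\ge\Delta$. For $\eta\in S^{n-k-1}$ define a function on $\R^{k+1}$ by
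$$g_\eta(u,z)=\Delta^{-1}m_u\{v:|v\cdot\eta-z|\le\Delta\}.$$
By Fubini's theorem,
$$\int g_\eta(u,z)^q\,dz\lesssim\Delta^{1-q}\int m_u\{v':|(v'-v)\cdot\eta|\le2\Delta\}^{q-1}\,dm_u(v).$$
Fix $v$. Let $X_\rho(\eta)$ be the part of the inner mass with $|v'-v|\approx\rho$, where $\rho\ge\Delta$ is dyadic and $X_\Delta$ includes all smaller distances. Then $X_\rho\lesssim L\rho^\theta$ and $\int X_\rho\,d\eta\lesssim L\rho^\theta\Delta/\rho$. Since $q\ge2$,
$$\int X_\rho^{q-1}d\eta\lesssim L^{q-1}\rho^{\theta(q-1)-1}\Delta\lesssim L^{q-1}\Delta^{\min\{\theta(q-1),1\}}.$$
Summing in $\rho$ and integrating in $v$ and $u$, we obtain
\begin{equation}\label{gq}
\int\|g_\eta\|_q^q\,d\eta\lesssim L^C\Delta^{\min\{\theta(q-1),1\}+1-q}|m|.
\end{equation}

\subsubsection{Smoothing across the slices}

Write $\omega=(\xi,\kappa\eta)$ with $\zeta=(\xi,\kappa)\in S^k$. The map $(\zeta,\eta)\mapsto\omega$ is onto and has Jacobian at most $1$, and $y\cdot\omega=(u,v\cdot\eta)\cdot\zeta$. Let $\mathcal Rg(\zeta,c)$ be the Radon transform in $\R^{k+1}$.

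Take a smooth $\phi\ge0$ equal to $1$ on $[-3C_0-2,3C_0+2]$ and supported in $[-3C_0-3,3C_0+3]$. Take $\psi\in C_0^\infty(-\frac18,\frac18)$ with integral $1$ and vanishing moments of orders $1,\dots,n$. Put $\phi_\Delta=\Delta^{-1}\phi(\cdot/\Delta)$, and similarly for $\psi$. The function $g_\eta$ is a mollification at scale $\Delta$ of the image of $\tilde m$ under $y\mapsto(u,v\cdot\eta)$. So, with convolution in $c$,
$$R_{3C_0\Delta}\tilde m\lesssim\phi_\Delta*\mathcal Rg_\eta,\qquad|\psi_{K\Delta}*\phi_\Delta*\mathcal Rg_\eta|\lesssim R_{K\Delta/2}\tilde m.$$
For suitable $C'$, the integrand in \eqref{leb} is thus $O(|Tg_\eta|^q)$, where
$$Tg=(\phi_\Delta-\psi_{K\Delta}*\phi_\Delta)*\mathcal Rg.$$
The multiplier $\widehat\phi(\Delta\tau)(1-\widehat\psi(K\Delta\tau))$ is $O((K\Delta|\tau|)^{k/2})$. Plancherel's theorem in polar coordinates gives $\|Tg\|_2^2\lesssim(K\Delta)^k\|g\|_2^2$. For $g$ supported in a fixed ball we also have $\|Tg\|_\infty\lesssim\|g\|_\infty$. Hence $\|Tg\|_q^q\lesssim(K\Delta)^k\|g\|_q^q$, and \eqref{leb} follows from \eqref{gq}. \qed

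\section{The spherical maximal operator between fractal measures}\label{mainsec}

Put
$$h(s)=\min\Big\{s-d+1,\ \frac{s-d}2\Big\}.$$

\begin{theorem}\label{main}
Let $d\ge3$, and let $\mu,\nu$ satisfy \eqref{growth} with $s_\mu>2$ and $s_\mu+s_\nu\ge d+2$. Suppose that $1<p<\infty$ and
\begin{equation}\label{suff}
p<s_\mu^{[p-2]}+s_\nu-d+1,\qquad p'<s_\mu+h\big(s_\nu^{[(p'-1)/2]}\big).
\end{equation}
Then $\A:L^p(\mu)\to L^p(\nu)$. Moreover, for $f\in L^p(\mu)$ the function $t\mapsto\sigma_t*(f\mu)(x)$ is continuous on $(1,2)$ for $\nu$-almost every $x$.
\end{theorem}

\begin{remark}
The left endpoint improves that of \cite{IKSTU} whenever $s_\nu<d$. The right endpoint is at least $s_\mu+s_\nu-d+1$. This exceeds both bounds described in the introduction whenever $s_\mu<d-1$ and $g<1$. For $s_\mu>d-1$ our right endpoint is not the best one. There, sharp local smoothing inserted into the argument of \cite{IKSTU} gives $(d-s_\mu)(p-1)<s_\nu-1$, which is optimal by the next theorem. None of our proofs uses local smoothing.
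\end{remark}

The necessary conditions have the same form as \eqref{suff}, with larger magnifications.

\begin{theorem}\label{nec}
Let $d,s_\mu,s_\nu$ be as in Theorem \ref{main}, and let $1<p<\infty$. Suppose that $\A:L^p(\mu)\to L^p(\nu)$ for all $\mu,\nu$ satisfying \eqref{growth}. Then
\begin{equation}\label{necc}
p\le s_\mu^{[p-1]}+s_\nu-d+1,\qquad p'\le s_\mu+h\big(s_\nu^{[p'-1]}\big),
\end{equation}
except that for $s_\mu>d-1$ the first condition is replaced by $(d-s_\mu)(p-1)\le s_\nu-1$.
\end{theorem}

\begin{corollary}\label{sharp}
Let $d,s_\mu,s_\nu$ be as in Theorem \ref{main}, and put
$$P=\lceil s_\mu\rceil+s_\nu-d+1,\qquad Q=s_\mu+h(\lceil s_\nu\rceil).$$
Consider the interval of $p$ for which $\A:L^p(\mu)\to L^p(\nu)$ for all $\mu,\nu$ satisfying \eqref{growth}.

i) If $s_\mu\le d-1$, and either $s_\mu\in\Z$ or $\{s_\mu\}\ge\frac1{P-2}$, its right endpoint is $P$.

ii) If either $s_\nu\in\Z$ or $\{s_\nu\}\ge\frac2{Q-1}$, its left endpoint is $Q'$.
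\end{corollary}

\begin{proof}
By \eqref{necc}, $p\le P$ is necessary in case i), and $p'\le Q$ in case ii). The functions $p-s_\mu^{[p-2]}$ and $p'-h(s_\nu^{[(p'-1)/2]})$ are strictly increasing in $p$ and $p'$ respectively. Under the stated hypotheses, the corresponding inequality in \eqref{suff} becomes an equality at $p=P$, respectively $p'=Q$. Finally, the first inequality in \eqref{suff} is automatic for $p\le2$, and the second for $p\ge2$.
\end{proof}

For example, if $s_\nu=d$ and $k+\frac1k\le s_\mu\le k+1\le d-1$ with $k\ge2$ an integer, the range is $\frac{s_\mu}{s_\mu-1}<p<k+2$ up to endpoints. The right endpoint does not move as $s_\mu$ varies in this interval.

The hypothesis $s_\mu+s_\nu\ge d+2$ cannot be relaxed by much.

\begin{theorem}\label{lattice}
Let $d\ge3$, $s_\mu<\frac d2$ and $s_\mu+s_\nu<d+2-\frac{2s_\mu}d$. Then there are $\mu,\nu$ satisfying \eqref{growth} for which $\A1\notin L^1(\nu)$. In particular, no $L^p(\mu)\to L^p(\nu)$ bound holds.
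\end{theorem}

\begin{remark}
If $d\ge7$, $s_\nu=d-2$ and $3<s_\mu<\frac{4d}{d+2}$, both inequalities in \eqref{necc} hold strictly at $p=2$, and yet Theorem \ref{lattice} applies. So subspheres and Knapp boxes do not determine the answer below $d+2$. Lattice examples for related problems go back to Falconer \cite{Fa}; see also \cite{LR}.
\end{remark}

\subsection{Proof of Theorem \ref{main}}

Fix a Borel function $t:\R^d\to[1,2]$, and put
$$\Phi(x,y)=|x-y|^2-t(x)^2,\qquad F_\delta(x)=F_\delta[\mu](x)=\delta^{-1}\mu\{y:|\Phi(x,y)|\le\delta\}.$$
Constants may depend on the exponents, on the constant in \eqref{growth}, and on a ball containing both supports. They do not depend on $t(\cdot)$, and they persist when $\mu$ and $\nu$ are restricted to subsets. Note that $|\mu|,|\nu|\lesssim1$.

\begin{lemma}\label{inc}
Let $d,a,b$ be as in Theorem \ref{main}, and suppose that one of the following holds:

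i) $3\le p\le a^{[p-2]}+b-d+1$;

ii) $2\le p'\le a+h(b^{[(p'-1)/2]})$.

\noindent Then for all $\epsilon>0$ and $0<\delta\le1$,
$$I:=\int F_\delta\,d\nu\lesssim_\epsilon\delta^{-\epsilon}|\mu|^{1/p}|\nu|^{1/p'}.$$
\end{lemma}

We first deduce the theorem. Let $P_\lambda$, $\lambda=1,2,4,\dots$, be radial Littlewood--Paley projections, and let $\A_\lambda f=\sup_{1\le t\le2}|\sigma_t*P_\lambda(f\mu)|$.

Condition i) holds at $p=3$. Condition ii) holds for $p'$ slightly larger than $2$, because $a>2$ and $a+b\ge d+2$. By \eqref{suff} and continuity, there are $p_1<\min(p,2)$ satisfying ii) and $p_2>\max(p,2)$ satisfying i). The kernel of $\sigma_t*P_\lambda$ is $O(\lambda(1+\lambda||y|-t|)^{-2})$. Linearizing the supremum, we have $\A_\lambda1_V\lesssim\sum_{j\ge0}2^{-j}F_{2^j/\lambda}[\mu|_V]$. Therefore, for Borel sets $V$ and $S$,
\begin{equation}\label{rwt}
\int_S\A_\lambda1_V\,d\nu\lesssim_\epsilon\lambda^\epsilon\mu(V)^{1/p_i}\nu(S)^{1/p_i'},\qquad i=1,2.
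\end{equation}

To gain a power of $\lambda$ we use the following consequence of \cite[Theorem 1.3]{LR}. If $d\ge3$ and $0<\alpha<d$, there is $\beta>\alpha-1$ such that
$$\int_{S^{d-1}}|\widehat m(\tau\omega)|^2d\omega\lesssim\tau^{-\beta}|m|\qquad(\tau>1)$$
for all positive measures $m$ on a fixed ball with $m(B(x,r))\lesssim r^\alpha$. We take $\alpha=d+2-a\le b$.

Let $\lambda\ge2$ and $g=P_\lambda(f\mu)$. Schur's test gives $\|g\|_2^2\lesssim\lambda^{d-a}\|f\|_{L^2(\mu)}^2$. Put $G_\tau(x)=\int_{S^{d-1}}\widehat g(\tau\omega)e^{2\pi i\tau x\cdot\omega}d\omega$. The decay of $\widehat\sigma_1$ shows that
$$\A_\lambda f\lesssim\lambda^{\frac{d-1}2}\int_{\tau\approx\lambda}|G_\tau|\,d\tau.$$
Now dualize, and split the dual function, which is bounded by $1_S$, into four nonnegative parts. The quoted estimate gives
$$\int_S|G_\tau|\,d\nu\lesssim\lambda^{-\beta/2}\nu(S)^{1/2}\|\widehat g(\tau\cdot)\|_{L^2(S^{d-1})}.$$
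By Cauchy--Schwarz in $\tau$,
\begin{equation}\label{L2}
\int_S\A_\lambda f\,d\nu\lesssim\lambda^{\frac{d+1-a-\beta}2}\|f\|_{L^2(\mu)}\nu(S)^{1/2},
\end{equation}
and the exponent of $\lambda$ is negative.

Geometric means of \eqref{rwt} and \eqref{L2} give restricted weak type bounds, with a negative power of $\lambda$, at every exponent in $(p_1,p_2)$. By Marcinkiewicz interpolation, $\|\A_\lambda\|_{L^p(\mu)\to L^p(\nu)}\lesssim\lambda^{-c}$ for some $c>0$. Hence $\sum_\lambda\A_\lambda f\in L^p(\nu)$. Wherever this sum is finite, $\sum_\lambda\sigma_t*P_\lambda(f\mu)(x)$ converges uniformly in $t$, and its limit is the distribution $\sigma_t*(f\mu)(x)$. This proves Theorem \ref{main}. \qed

\subsection{Proof of Lemma \ref{inc}}

Fix a small $\epsilon>0$, and write $X\lessapprox Y$ for $X\le C_\epsilon\delta^{-C\epsilon}Y$. We may assume that $\delta$ is dyadic.

For each $x$ choose a dyadic $\rho\in[\delta,1]$ that maximizes $\rho^\epsilon F_\rho(x)$. Then $F_\delta(x)\le\delta^{-\epsilon}F_\rho(x)$. Split $\nu$ according to the value of $\rho$, and rename $\rho$ as $\delta$. The case $\delta\gtrsim_\epsilon1$ is trivial. So we may assume that $\delta$ is small and that, with $K=\delta^{-\epsilon}$ and any fixed $C$,
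\begin{equation}\label{crit}
F_{CK\delta}(x)\lesssim\delta^{\epsilon^2}F_\delta(x)\quad\text{for }\nu\text{-almost every }x.
\end{equation}
This will let us discard the term $R_{K\Delta}m$ in Theorem \ref{flat}.

For dyadic $r\in[2\delta,8]$, let $\Omega(y_0,r)=\{y:r/2<|y-y_0|\le r\}$ and $\Delta=\delta/r$. If $|\Phi(x,y_0)|\le\delta$, then $\frac12\le|x-y_0|\le3$, so these annuli and $B(y_0,\delta)$ cover $\{y:|\Phi(x,y)|\le\delta\}$. Both parts of the proof use the identity
\begin{equation}\label{pin}
\Phi(x,y)-\Phi(x,y_0)=|y-y_0|^2-2(y-y_0)\cdot(x-y_0).
\end{equation}

\subsubsection{Proof of part i)}

Fix $y_0$. On $\Omega(y_0,r)$ apply the inversion $z=r(y-y_0)/|y-y_0|^2$, and let $m_r$ be $r^{-a}$ times the image of $\mu|_{\Omega(y_0,r)}$. Then $m_r$ lives in $B(0,2)$, and $m_r(B(z,\rho))\lesssim\rho^a$ because the inversion expands distances by at least $1/r$.

Suppose that $|\Phi(x,y_0)|\le\delta$. Put $X=x-y_0$ and
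$$H_r(x)=(\omega,c)=\Big(\frac X{|X|},\frac r{2|X|}\Big).$$
The right side of \eqref{pin} equals $r^{-1}|y-y_0|^2(r-2z\cdot X)$. Hence $|\Phi(x,y)|\le\delta$ implies $|z\cdot\omega-c|\le8\Delta$. Conversely, $|z\cdot\omega-c|\le K\Delta$ implies $|\Phi(x,y)|\le7K\delta$. Let $E_r$ be the function that Theorem \ref{flat} associates with $m_r$, with $n=d$, $s=a$ and $q=p-1$. Summing over the annuli, we get
$$F_\delta(x)\lesssim\delta^{a-1}+F_{7K\delta}(x)+\sum_rr^{a-1}E_r(H_r(x)).$$
By \eqref{crit} the middle term may be dropped.

Let $w$ be the image under $H_r$ of the restriction of $\nu$ to $\{x:|\Phi(x,y_0)|\le\delta\}$. The preimage of a $\Delta$-ball lies in a tube of width $O(\Delta)$ and length $O(\Delta/r)$. It is covered by $O(1/r)$ balls of radius $\Delta$, so we may take $W\approx r^{-1}\Delta^{b-d}$. Theorem \ref{flat} gives
$$\delta^{-1}\int_{|\Phi(x,y_0)|\le\delta}F_\delta^{p-1}d\nu\lessapprox\delta^{(a-1)(p-1)-1}+\sum_rr^{(a-1)(p-1)-2}\Delta^{a^{[p-2]}+b-d+1-p}.$$
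All the exponents on the right are nonnegative, so the right side is $\lessapprox1$. Integrating against $d\mu(y_0)$ yields $\int F_\delta^p\,d\nu\lessapprox|\mu|$. Part i) follows from H\"older's inequality.

\subsubsection{Proof of part ii)}

We must show that $I^{p'}\lessapprox|\mu|^{p'-1}|\nu|$. Write $F_\delta^2=T_\delta+\sum_{r\ge2\delta}T_r$, where
$$T_r(x)=\delta^{-2}(\mu\times\mu)\{(y_0,y):|\Phi(x,y_0)|\le\delta,\ |\Phi(x,y)|\le\delta,\ y\in\Omega(y_0,r)\},$$
and $T_\delta$ counts the pairs with $|y-y_0|\le\delta$. After splitting $\nu$ once more, we may assume that for one fixed $r$,
\begin{equation}\label{oner}
F_\delta^2\lesssim\log(1/\delta)\,T_r\quad\nu\text{-almost everywhere}.
\end{equation}

If $r=\delta$, then $F_\delta\lessapprox\delta^{a-1}$. Also $F_\delta\le\delta^{-1}|\mu|$, so $I^{p'}\lessapprox\delta^{a-p'}|\mu|^{p'-1}|\nu|$. This suffices, since ii) implies $p'\le a$. For $r\ge2\delta$ we shall prove
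\begin{align}
I^2&\lessapprox\delta^{a-2}\Delta^{b-d}|\mu||\nu|,\label{two}\\
I^{2q-1}&\lessapprox\delta^{a-2q+1}\Delta^{b^{[q-1]}-d}\min(1,\Delta/r)\,|\mu|^{2q-2}|\nu|\qquad(q\ge2).\label{three}
\end{align}

\emph{Proof of \eqref{two}.} Take a boundedly overlapping family of balls $B$ of radius $O(r)$, with centers $y_B$, such that every ball of radius $r$ meeting the support of $\mu$ lies in one of them. Then $T_r\le\sum_BF_\delta[\mu|_B]^2$. Let $m_B$ be $r^{-a}$ times the image of $\mu|_B$ under
$$Y=r^{-1}(y-y_B,|y-y_B|^2)\in\R^{d+1}.$$
It has bounded support, and $m_B(B(Y,\rho))\lesssim\rho^a$. We have
$$\Phi(x,y)=rY\cdot(-2(x-y_B),1)+\Phi(x,y_B).$$
So $x$ defines a hyperplane $H(x)$ in $\R^{d+1}$, whose unit normal is a bi-Lipschitz function of $x$ on bounded sets. The image of $\nu$ under $H$ thus has $W\approx\Delta^{b-d-1}$. Theorem \ref{flat}, with $n=d+1$, $s=a$ and $q=2$, gives
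$$F_\delta[\mu|_B]\lesssim F_{CK\delta}[\mu|_B]+r^{a-1}E_B\circ H,\qquad\int(E_B\circ H)^2d\nu\lessapprox\Delta^{a+b-d-2}r^{-a}\mu(B).$$
Since $\sum_BF_{CK\delta}[\mu|_B]^2\lesssim F_{CK\delta}^2$, the first term can be absorbed by \eqref{crit} and \eqref{oner}. Hence
$$\int F_\delta^2\,d\nu\lessapprox r^{a-2}\Delta^{a+b-d-2}|\mu|=\delta^{a-2}\Delta^{b-d}|\mu|,$$
and \eqref{two} follows by Cauchy--Schwarz.

\emph{Proof of \eqref{three}.} We fix $y_0$ as in part i), but now the centers serve as points. Let $m_{y_0}$ be the restriction of $\nu$ to $\{x:|\Phi(x,y_0)|\le\delta\}$, in the variable $X=x-y_0$. Then $\int|m_{y_0}|\,d\mu(y_0)=\delta I$. To $y\in\Omega(y_0,r)$ attach the bisecting hyperplane
$$H(y)=(\omega,c)=\Big(\frac{y-y_0}{|y-y_0|},\frac{|y-y_0|}2\Big).$$
By \eqref{pin}, $|\Phi(x,y)|\le\delta$ implies $|X\cdot\omega-c|\le2\Delta$, and $|X\cdot\omega-c|\le K\Delta$ implies $|\Phi(x,y)|\le3K\delta$. Let $E_{y_0}$ be the function that Theorem \ref{flat} associates with $m_{y_0}$, with $n=d$ and $s=b$. Then
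$$\int T_r\,d\nu\lesssim\int F_\delta F_{3K\delta}\,d\nu+\delta^{-2}\Delta\iint_{y\in\Omega(y_0,r)}E_{y_0}(H(y))\,d\mu(y)\,d\mu(y_0).$$
The first term is again absorbed by \eqref{crit} and \eqref{oner}.

The preimage under $H$ of a $\Delta$-ball lies in a tube of width $O(\delta)$ and length $O(\min(r,\Delta))$. It is covered by $O(1/\max(r,\Delta))$ balls of radius $\delta$. So the image of $\mu|_{\Omega(y_0,r)}$ has
$$W\approx\delta^a\Delta^{-d}/\max(r,\Delta).$$
H\"older's inequality for $\mu\times\mu$ and Theorem \ref{flat} now give
$$\frac{I^2}{|\nu|}\le\int F_\delta^2\,d\nu\lessapprox\delta^{-2}\Delta\,|\mu|^{2/q'}\Big(W\Delta^{b^{[q-1]}+1-q}\,\delta I\Big)^{1/q}.$$
Raising this to the power $q$ and using $|\nu|\lesssim1$, we obtain \eqref{three}.

\emph{Conclusion.} Put $\tilde b=b^{[(p'-1)/2]}$. If $p'\ge3$, use \eqref{three} with $2q-1=p'$. If $2\le p'\le3$, then $\tilde b=b$, and we multiply the power $3-p'$ of \eqref{two} by the power $p'-2$ of \eqref{three} with $q=2$. In both cases
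$$I^{p'}\lessapprox\Gamma(r)|\mu|^{p'-1}|\nu|,\qquad\Gamma(r)=\delta^{a-p'}\Delta^{\tilde b-d}\min(1,\Delta/r)^{\min(1,p'-2)}.$$
The function $\Gamma$ is a monomial in $r$ on each side of $r=\delta^{1/2}$. At $r=\delta$, $\delta^{1/2}$ and $1$, it equals $\delta$ raised to the powers
$$a-p',\qquad a-p'+\frac{\tilde b-d}2,\qquad a-p'+\tilde b-d+\min(1,p'-2).$$
The first two are nonnegative by ii). So is the third when $p'\ge3$, and when $p'\le3$ it equals $a+b-d-2\ge0$. Thus $\Gamma\lesssim1$ on $[\delta,8]$, and the lemma is proved. \qed

\subsection{Proof of Theorems \ref{nec}, \ref{integer} and \ref{lattice}}

Suppose that for $\delta=2^{-j}$ we have measures $\mu_j,\nu_j$ in a fixed ball, satisfying \eqref{growth} uniformly, for which $\|\A1\|_{L^p(\nu_j)}/\|1\|_{L^p(\mu_j)}$ exceeds a negative power of $\delta$. By positivity, $\sum j^{-2}\mu_j$ and $\sum j^{-2}\nu_j$ then form a single counterexample. It therefore suffices to work at one scale. For $1\le k\le d-1$, let $\Sigma_k$ be the sphere of radius $\frac65$ about the origin in $\R^{k+1}\times\{0\}$.

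\subsubsection{Proof of Theorem \ref{nec}}

We take $\mu$ and $\nu$ to be multiples of Lebesgue measure on sets $V$ and $S$ of two kinds.
\begin{itemize}
\item Subspheres. Let $V$ and $S$ be the $\delta$-neighborhoods of $\Sigma_k$ and of the unit ball of $\{0\}\times\R^{d-k-1}$. Take $|\mu|=\delta^{(a-k)_+}$ and $|\nu|=\delta^{(b-d+k+1)_+}$.
\item Knapp boxes. For an integer $0\le m\le\min(a,d-1)$, split $\R^d=\R^m\times\R^{d-m}$. Let $V=\{|y'|\le\delta^{1/2},|y''|\le\delta\}$ and $S=\{|x'|\le\delta^{1/2},\frac65\le|x''|\le\frac95\}$. Take $|\mu|=\delta^{a-m/2}$ and $|\nu|=\delta^{(b-d+m)_+/2}$.
\end{itemize}
In both cases \eqref{growth} holds uniformly, and $\A1\gtrsim\delta^{-1}|\mu|$ on $S$ by \eqref{shell}. Boundedness forces $|\mu|^{1/p'}|\nu|^{1/p}\lesssim\delta$.

If $a\le d-1$, subspheres with $k=\lfloor a\rfloor$ and $k=\lceil a\rceil$ give the first condition in \eqref{necc}. If $a>d-1$, take $k=d-1$.

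For the second condition, let $l\in\{\lfloor b\rfloor,\lceil b\rceil\}$ and $b_l=l+(b-l)_+(p'-1)$. Knapp boxes with $m=d-l$ give $p'\le a+\frac{b_l-d}2$. If $l\le d-2$, subspheres with $k=d-1-l$ give $p'\le a+b_l-d+1$. If $l>d-2$, this inequality follows from the previous one. Thus $p'\le a+h(b_l)$, and $\min_lb_l\le b^{[p'-1]}$. \qed

\subsubsection{Proof of Theorem \ref{integer}}

Here $P=a+b-d+1$ and $Q=a+h(b)\le P$. The inequalities $p<P$ and $p'<Q$ force $P\ge3$, so sufficiency follows from Theorem \ref{main}. We turn to necessity.

Suppose first that $a\le2$. Let $\mu$ be surface measure on the cylinder $\{y_1^2+y_2^2=\frac14,\ |y_3|\le1\}$ in $\R^3\subset\R^d$. For every $x$ near $(1,0,\dots,0)$, the function $y\mapsto|x-y|$ has a nondegenerate saddle on the cylinder, with critical value near $\frac32$. The density of its distribution is then logarithmically unbounded. So $\A1=\infty$ on an open set, and no bound holds.

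Now let $a\ge3$. Increasing $b$ if necessary, we may assume that $P\ge1$. Let $\mu$ be surface measure on $\Sigma_a$, and write $x=(x',x'')\in\R^{a+1}\times\R^{d-a-1}$. Let $\nu$ be Lebesgue measure on the unit ball of the $b$-dimensional subspace $\{x'\in\R^P\}$. For small $x'$, \eqref{shell} gives $\A1(x)\gtrsim|x'|^{-1}$. This is not in $L^p(\nu)$ when $p\ge P$.

It remains to exclude $p'\ge Q$ when $P\ge2$. The construction also works for $a=d$. Let $\mu$ be Lebesgue measure on $B(0,2)\cap\R^a$.
\begin{itemize}
\item If $b\le d-2$, put $k=d-1-b$. Let $V_\delta$ be the $\delta$-neighborhood of $\Sigma_k$, and let $\nu$ be Lebesgue measure on the unit ball of $\{0\}\times\R^b$.
\item If $b>d-2$, put $m=d-b$. Let $V_\delta$ be the Knapp box $V$ above, and let $\nu$ be Lebesgue measure on $B(\frac32e_{m+1},\frac1{10})\cap(\{0\}\times\R^b)$.
\end{itemize}
In both cases $\mu(V_\delta)\approx\delta^Q$, with $Q>1$. Fix $x$ in the support of $\nu$. The function $y\mapsto|x-y|$ takes a constant value $t(x)\in(1,2)$ on $\bigcap_\delta V_\delta$. Nearby, its derivative has size about $1$ in a direction of $\R^a$ in which $V_\delta$ has width $\delta$: the radial direction of $\R^{k+1}$ in the first case, and $e_{m+1}$ in the second. So the image of $\mu|_{V_\delta}$ has density $\gtrsim\delta^{Q-1}$ on an interval of length $\approx\delta$ centered at $t(x)$. For large $j_0$, the function
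\begin{equation}\label{blow}
f=\sum_{j\ge j_0}j^{-1}2^{j(Q-1)}1_{V_{2^{-j}}}
\end{equation}
lies in $L^{Q'}(\mu)$, and hence in $L^p(\mu)$ for all $p\le Q'$. But $\A f(x)\gtrsim\sum j^{-1}=\infty$ on the support of $\nu$. \qed

\subsubsection{Proof of Theorem \ref{lattice}}

The hypothesis says that $\frac ad+\frac b{d+2}=1-\eta$ with $\eta>0$. Increasing $b$, we may assume that $b\ge\frac{d+2}2$. Put $M=\delta^{-a/d}$ and $N=\delta^{-b/(d+2)}$. Then $N/M\to\infty$ and $MN=\delta^{\eta-1}$. In this proof $\lessapprox$ allows powers of $\log(1/\delta)$, and $c_0$ is a small constant.

\emph{The points.} Consider the points $y=m/\ell$, where $\ell\in[M,2M]$ is prime, $m\in\Z^d\setminus\ell\Z^d$, and $\ell$ divides $|m|^2$. Since $d\ge3$, the congruence $|m|^2\equiv0$ has $\approx\ell^{d-1}$ solutions modulo $\ell$. So some ball $B(y_*,c_0)$ with $y_*\in[0,1]^d$ contains a set $\mathcal P$ of $\gtrapprox M^d$ such points. For two of them, $|y-y'|^2\in(\ell\ell')^{-1}\Z$. Thus $\mathcal P$ is $\frac1{2M}$-separated.

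\emph{The spheres.} Fix $x_0$ with $|x_0-y_*|=1$. To a triple $(A,B,D)\in\Z\times\Z^d\times\Z$, with $A\in[N,2N]$ prime, attach the point $X=(x,v)=(B/A,D/A)$ and the sphere
$$\Pi_X(y):=|y|^2-2x\cdot y+v=0.$$
Let $\mathcal X$ consist of the triples with $|x-x_0|\le c_0$ and radius in $[1-2c_0,1+2c_0]$. A point $y=m/\ell$ lies on the sphere exactly when $A|m|^2/\ell-2B\cdot m+D\ell=0$. This is one nontrivial congruence for $B$ modulo $\ell$, and it determines $D$. Hence each $y\in\mathcal P$ lies on a set $\mathcal X_y\subset\mathcal X$ of spheres with
$$\#\mathcal X_y\gtrapprox N^{d+1}/M\ge N^d.$$

We claim that, on average over $X\in\mathcal X_y$,
\begin{equation}\label{spread}
\#\{X'\in\mathcal X:|X'-X|\le r\}\lessapprox1+N^{d+2}r^d\qquad(0<r\lesssim1).
\end{equation}
For $r\ge1/N$ this is clear for every $X$. For $r<1/N$, each denominator $A'$ contributes $O(1)$. If $A'\ne A$, it contributes only when $A'B$ is within $4N^2r$ of $A\Z^d$. Multiplication by $A'$ permutes the residues modulo $A$, so this happens for $O((1+N^2r)^d)$ values of $B$. Summing over $A$ and $A'$ and dividing by $\#\mathcal X_y$ gives \eqref{spread}.

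\emph{A random inversion.} Many of these spheres are concentric, and we now separate their centers. For $z\in B(x_0,c_0)$, the inversion $y\mapsto\frac32(y-z)/|y-z|^2$ is bi-Lipschitz on $B(y_*,c_0)$. It sends the sphere $X$ to a sphere of radius $\frac32+O(c_0)$ and center $\frac32c_z(X)$, where
$$c_z(X)=(x-z)/\Pi_X(z),\qquad\Pi_X(z)=-1+O(c_0).$$
Given $X$ and $X'$, put $\xi=x'-x$ and $\zeta=\Pi_{X'}(x_0)-\Pi_X(x_0)$, so that $|\xi|+|\zeta|\approx|X-X'|$. Then $|c_z(X)-c_z(X')|\approx|\Psi(z)|$, where
$$\Psi(z)=(x-z)\big(\zeta-2\xi\cdot(z-x_0)\big)-\xi\,\Pi_X(z).$$
If $|\xi|\ge|\zeta|$, then $|\Psi|\gtrsim|\xi|$. Otherwise the derivative of $\Psi$ is $-\zeta\,\mathrm{Id}+O(c_0|\zeta|)$. In either case,
$$|\{z:|c_z(X)-c_z(X')|\le\rho\}|\lesssim\min(1,\rho/|X-X'|)^d.$$
Combine this with \eqref{spread}. On average over $z$ and $X\in\mathcal X_y$, for $\delta\le\rho\le1$,
$$\#\{X':|c_z(X')-c_z(X)|\le\rho\}\lessapprox1+N^{d+2}\rho^d\lesssim(\rho/\delta)^b.$$
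Call $X$ good if this count is at most $L(\rho/\delta)^b$ for all dyadic $\rho\in[\delta,1]$, where $L$ is a large power of $\log(1/\delta)$. By Markov's inequality we can fix $z$ so that at least half of the incident pairs $(y,X)$ have $X$ good.

Let $\mu$ spread mass $\delta^a$ uniformly over the $\delta$-ball about each inverted point of $\mathcal P$. Let $\nu$ spread mass $\delta^b/L$ uniformly over the $\delta$-ball about $\frac32c_z(X)$, for each good $X$. The separation of $\mathcal P$ and the definition of goodness give \eqref{growth} uniformly. By \eqref{shell},
$$\int\A1\,d\nu\gtrapprox\delta^{a+b-1}\cdot M^d\cdot\frac{N^{d+1}}M=\frac1{\delta MN}=\delta^{-\eta}.$$
Summing these examples over $\delta=2^{-j}$, as described above, gives $\int\A1\,d\nu=\infty$. \qed

\section{Applications to blowup sets}\label{appsec}

As in \cite{IKSTU}, a bound valid for every $\nu$ limits the size of the set on which $\A f$ is infinite.

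\begin{corollary}
Let $d\ge3$, $s_\mu>2$ and $f\in L^p(\mu)$ with $1<p\le\frac32$. Then
$$\dim_{\mathcal H}\{x:\A f(x)=\infty\}\le\max\{d-1+p'-s_\mu,\ d+2p'-2s_\mu\}.$$
If $s_\mu$ is an integer and the right side is an integer not exceeding $d$, equality holds for some $\mu$ and $f$.
\end{corollary}

\begin{proof}
The function $\A f$ is lower semicontinuous, so the set is Borel. If its dimension exceeded the bound, Frostman's lemma would give a nonzero measure $\nu$ on it, satisfying \eqref{growth} with $s_\nu$ larger than the bound. Then $s_\mu+s_\nu>d+2$ and $p'<s_\mu+h(s_\nu)$, which contradicts Theorem \ref{main}. For equality, let $b$ be the right side. Then $p'=s_\mu+h(b)$, and the function \eqref{blow} has $\A f=\infty$ on a $b$-dimensional disc.
\end{proof}

In particular, if $f\in L^p(\R^d)$ is compactly supported and $1<p\le\frac32$, the blowup set has dimension at most $\max\{p'-1,2p'-d\}$. This cannot be improved when it is an integer not exceeding $d$.

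\end{document}
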